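\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ninf}{\mathcal{N}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{f^\star}
\newcommand{\fh}{\widehat f}
\newcommand{\Gh}{\widehat G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp minimax rates for RKHS regression under covariate shift,\\ for every spectrum and every noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider regression over a reproducing kernel Hilbert space (RKHS) when the likelihood ratio between target and source covariates is bounded, or has a bounded second moment. Ma, Pathak and Wainwright found the minimax rates of these two problems up to logarithmic factors, for regular eigenvalues, sufficiently large noise and, in the second problem, uniformly bounded eigenfunctions. We determine both minimax risks up to universal constants in the risk and in the sample size. The result holds for every eigenvalue sequence, every noise level including zero, and every rate of growth of the eigenfunctions. It answers a question of those authors in the negative: for kernels that are only assumed bounded, the rate under a second moment condition is $n^{-1/2}$, even if the eigenvalues decay geometrically. We also remove the logarithms from the expected risk of reweighted kernel ridge regression. Finally, for large noise, we characterize the worst-case risk for each individual kernel and target distribution.
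\end{abstract}

\section{Introduction}

Under covariate shift, a regression function is learned from covariates drawn from a source distribution $P$, and its error is measured under a target distribution $Q$. The price of this mismatch depends on the likelihood ratio $\rho=dQ/dP$ and on the function class.

Ma, Pathak and Wainwright~\cite{MPW} studied this price for balls in an RKHS. When $\rho\le B$, they showed that kernel ridge regression (KRR) behaves as if it had $n/(B\log n)$ samples from the target. When only $\E_P\rho^2\le V^2$, they showed that KRR with truncated importance weights behaves as if it had $n/(V^2\log^3n)$ such samples, provided that the kernel eigenfunctions are uniformly bounded. Their lower bound matches these guarantees up to the logarithms if the eigenvalues are regular and the noise is not too small.

This leaves several questions. Are the logarithms needed? What is the risk for irregular spectra, or for small noise? Can the bound on the eigenfunctions be dropped, as asked in Section~6 of~\cite{MPW}? We answer all three with one formula.

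\subsection{Contributions and overview}

Our main result is Theorem~\ref{thm:main}. Let $\mu_j$ and $\phi_j$ be the eigenvalues and eigenfunctions of the kernel under $Q$, and suppose that $\sum_{j\le d}\phi_j^2\le L_d$. For noise variance $\sigma^2\ge0$, the worst-case minimax risk over the unit ball is
\[
\sup_d\min\Big\{\mu_d,\frac{\sigma^2S_d}{n}\Big\}+\sup_d\mu_de^{-n/\Lambda_d},
\]
up to universal factors in the risk and in $n$. For bounded ratios, $S_d=Bd$ and $\Lambda_d=BL_d$. For a second moment $V^2\ge2$, we have $S_d\asymp V^2L_d$ and $\Lambda_d\asymp V^2L_d^2$. The two families have the same rate in the regime of~\cite{MPW}, but they separate when the eigenfunctions grow or the noise is small.

The upper bound is attained by a multilevel least-squares estimator, which we analyze for an arbitrary source-target pair in Theorem~\ref{thm:multi}. The usual logarithmic loss comes from requiring an empirical Gram matrix to be well conditioned. We allow ill-conditioned directions, and show that any fixed vector has exponentially small expected overlap with them.

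We then give two further results for the second moment family. Theorem~\ref{thm:krr} shows that the reweighted estimator of~\cite{MPW}, with a different truncation level, needs no logarithms in expectation. Theorem~\ref{thm:fixed} characterizes the worst case over sources for a \emph{fixed} kernel and target when the noise is large.

\subsection{Related work}

The closest work is~\cite{MPW}. Its appendices also contain an expectation bound for unweighted KRR with regularization of order at least $(\log n)/n$, and an upper bound for reweighted KRR at all noise levels. The latter has logarithmic factors, and no matching lower bound for small noise. Feng et al.~\cite{Feng} extended the upper bounds to general losses. Gogolashvili et al.~\cite{Gog}, Fan et al.~\cite{FGS} and Liu and Guo~\cite{LG} analyzed weighted KRR and spectral algorithms under source conditions and moment conditions on $\rho$. Wang~\cite{Wang} and Liu et al.~\cite{LFSG} used unlabeled target data to tune the estimator or to estimate $\rho$. To our knowledge, these works give no lower bound that separates the two families.

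Pathak, Wainwright and Xiao~\cite{PWX} characterized the minimax risk for a fixed design law, within a factor of four, as a supremum over priors of the expected trace of a random inverse matrix. Our results can be read as evaluating the worst case of that implicit functional. The proof of Theorem~\ref{thm:fixed} follows their duality between linear estimators and priors, with the source added as a second dual variable.

Multilevel correction of residuals is an established way to avoid logarithms in noiseless approximation; see Krieg~\cite{Krieg} and the survey~\cite{KU}. There the algorithm chooses the sampling density and draws fresh points at each level, and its optimality relies on regular decay of the spectrum. The role of $\sum_{j\le d}\phi_j^2$ in weighted least squares is also well known~\cite{CM}. Lemma~\ref{lem:mgf} below is proved by a moment method of the kind used by Buchholz~\cite{Buch} and by Brailovskaya and van Handel~\cite{BvH}. Theorem~\ref{thm:krr} adapts the exchangeability argument of Mourtada and Rosasco~\cite{MR} to importance weights.

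\paragraph{Notation.} Unless stated otherwise, $c$ and $C$ are positive universal constants whose values may change. We write $a\asymp b$ for two-sided bounds up to constants, and $\|A\|$ for the operator norm of a matrix.

\section{Background and problem formulation}

\subsection{Regression under covariate shift}

Let $\Hs$ be a separable RKHS with measurable kernel $K$. We observe $n\ge2$ i.i.d.\ pairs with $x_i\sim P$ and $y_i=\fs(x_i)+w_i$, where $\|\fs\|_\Hs\le R$. The minimax risk is
\[
\M(K,P,Q)=\inf_{\fh}\sup_{\|\fs\|_\Hs\le R}\E\|\fh-\fs\|_Q^2,
\]
where $\|\cdot\|_Q$ is the $L^2(Q)$ norm and the $w_i$ are independent $\mathcal N(0,\sigma^2)$ variables, $\sigma\ge0$. As in the lower bound of~\cite{MPW}, the estimator may depend on $(K,P,Q)$. All our upper bounds use only $\E[w_i\mid x_i]=0$ and $\E[w_i^2\mid x_i]\le\sigma^2$.

\subsection{Conditions on the likelihood ratio}

We assume that $\rho=dQ/dP$ exists. The \emph{$B$-bounded family} consists of the pairs with $\rho\le B$. The \emph{$\chi^2$-bounded family} consists of the pairs with $\E_P\rho^2=\E_Q\rho\le V^2$. We write $\xi=V^2-1\ge0$. Since $(\rho-2)_+\le\rho-2+1/\rho$ and $\E_Q[1/\rho]\le1$, every pair in the second family satisfies
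\begin{equation}\label{eq:excess}
\E_Q(\rho-2)_+\le\xi .
\end{equation}

\subsection{Kernels, eigenvalues and eigenfunctions}

Write $K_x=K(x,\cdot)$ and assume that $\E_QK(X,X)<\infty$. The operator $\Sigma_Q=\E_Q[K_X\otimes K_X]$ has summable positive eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Its eigenfunctions $\phi_j\in\Hs$ are taken orthonormal in $L^2(Q)$, so that the $\sqrt{\mu_j}\phi_j$ are orthonormal in $\Hs$. If the rank is finite, indices run up to the rank and $\mu_j=0$ afterwards. Put
\[
\Phi_d=(\phi_1,\dots,\phi_d)^\top,\qquad \ell_d(x)=\|\Phi_d(x)\|_2^2,\qquad \mathcal V_d=\operatorname{span}(\phi_1,\dots,\phi_d).
\]
We use two standard facts. The squared $L^2(Q)$ distance from $\fs$ to $\mathcal V_d$ is at most $R^2\mu_{d+1}$. Every $f\in\mathcal V_d$ satisfies $\|f\|_\Hs^2\le\|f\|_Q^2/\mu_d$.

Fix any summable nonincreasing sequence $(\mu_j)$. We consider three classes $\mathcal K$ of pairs $(K,Q)$ having these eigenvalues, on arbitrary covariate spaces.
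\begin{enumerate}
\item[(i)] \emph{Prescribed growth:} $\ell_d\le L_d$ for all $d$, where $(L_d)$ is any nondecreasing sequence with $L_d\ge\max\{d,2\}$.
\item[(ii)] \emph{Bounded eigenfunctions:} $\|\phi_j\|_\infty\le1$ for all $j$. We set $L_d=d$.
\item[(iii)] \emph{Bounded kernel:} $\sup_xK(x,x)\le\kappa^2$, where $\kappa^2\ge2\sum_j\mu_j$. We set $L_d=\kappa^2/\mu_d$.
\end{enumerate}
In each class $\ell_d\le L_d$; for (iii) this follows from $\mu_d\ell_d(x)\le K(x,x)$. The requirement $L_d\ge d$ in (i) is forced by $\E_Q\ell_d=d$.

\section{Sharp rates for both families}

\subsection{The minimax risk}

Define
\begin{equation}\label{eq:SL}
(S_d,\Lambda_d)=\begin{cases}\big(Bd,\ BL_d\big)&\text{for the $B$-bounded family,}\\[2pt]
\big(d+\xi L_d,\ L_d+\xi L_d^2\big)&\text{for the $\chi^2$-bounded family,}\end{cases}
\end{equation}
and for real $t>0$ let
\[
\Delta(t)=\sup_{d\ge1}\min\Big\{R^2\mu_d,\frac{\sigma^2S_d}{t}\Big\}+R^2\sup_{d\ge1}\mu_de^{-t/\Lambda_d}.
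\]

\begin{theorem}\label{thm:main}
Let $\mathcal K$ be any of the classes (i)--(iii), and let $P$ range over either family, with $B\ge1$ or $V^2\ge1$. For class (ii), assume $B\ge2$ or $V^2\ge2$, respectively. Then for all $n\ge2$, $\sigma\ge0$ and $R>0$,
\[
c\,\Delta(18n)\ \le\ \sup_{(K,Q)\in\mathcal K}\ \sup_P\ \M(K,P,Q)\ \le\ C\,\Delta(cn).
\]
\end{theorem}
\noindent See Section~\ref{sec:upper} for the upper bound and Appendix~\ref{app:lower} for the lower bound.

\medskip
The first term of $\Delta$ balances bias against variance. The second term does not depend on the noise. It comes from the event that the sample misses a region of target mass about $1/L_d$ and source mass about $1/\Lambda_d$. Some restriction is needed for class (ii): with rank one, $\phi_1^2\equiv1$, no shift and no noise, one observation determines $\fs$.

\begin{corollary}\label{cor:poly}
Let $R=1$, $\mu_j=j^{-2\alpha}$ with $\alpha>1/2$, and $B,V^2\ge2$. Up to constants depending on $\alpha$ and $\kappa$, the worst-case minimax risk is the minimum of $1$ and the following quantity.
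\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|c}
&\text{$B$-bounded}&\text{$\chi^2$-bounded}\\\hline
\text{bounded eigenfunctions}&\big(\frac{\sigma^2B}{n}\big)^{\frac{2\alpha}{2\alpha+1}}+\big(\frac Bn\big)^{2\alpha}&\big(\frac{\sigma^2V^2}{n}\big)^{\frac{2\alpha}{2\alpha+1}}+\big(\frac{V^2}n\big)^{\alpha}\\
\text{bounded kernel}&\big(\frac{\sigma^2B}{n}\big)^{\frac{2\alpha}{2\alpha+1}}+\frac Bn&\frac{(1+\sigma)V}{\sqrt n}
\end{array}
\]
The bottom right entry also holds for $\mu_j=2^{-j}$.
\end{corollary}
\begin{proof}
For $a,b>0$, with constants depending on $\alpha$ and $b$,
\[
\sup_d\min\{d^{-2\alpha},ad^b\}\asymp\min\{1,a^{\frac{2\alpha}{2\alpha+b}}\},\qquad
\sup_dd^{-2\alpha}e^{-1/(ad^b)}\asymp\min\{1,a^{\frac{2\alpha}{b}}\}.
\]
Insert~\eqref{eq:SL} with $L_d=d$ or $L_d=\kappa^2d^{2\alpha}$. In the bottom right case, $S_d\asymp V^2/\mu_d$ and $\Lambda_d\asymp V^2/\mu_d^2$. The two suprema are then governed by $\mu_d\asymp\min\{1,\sigma V/\sqrt n\}$ and $\mu_d\asymp\min\{1,V/\sqrt n\}$, and the sequence $2^{-j}$ also comes within a factor of two of every value in $(0,1]$.
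\end{proof}

Since $2\alpha/(2\alpha+1)>1/2$, the rate in Corollary~2(b) of~\cite{MPW} fails for every estimator once the eigenfunction bound is dropped.

Two more examples, both in class (ii) with $R=1$, show the effect of the other hypotheses. First, let $\mu_1=1$ and $\mu_2=\dots=\mu_{n+1}=1/n$, with rank $n+1$ and with $\sigma$ and $V$ of constant order. The risk is of order $1/n$, whereas the critical inequality of~\cite{MPW} gives nothing better than $n^{-1/2}$. Second, take rank $D$, unit eigenvalues and no noise. The sample size needed for a small risk $\epsilon$ is of order $BD\log(1/\epsilon)$ in one family and $V^2D^2\log(1/\epsilon)$ in the other.

The same proof covers moments of every order.

\begin{corollary}\label{cor:moments}
Let $p>1$ and $W\ge2$. For class (ii) and the family $\E_P\rho^p\le W^{p-1}$, the worst-case minimax risk lies between $c\Delta(Cn)$ and $C\Delta(cn)$, where $S_d=Wd^{\max\{1,1/(p-1)\}}$, $\Lambda_d=Wd^{p/(p-1)}$, and the constants depend only on $p$.
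\end{corollary}
\noindent See Appendix~\ref{app:moments} for the proof.

\subsection{A multilevel estimator}

Fix any $(K,P,Q)$. Call a nondecreasing sequence $b_j\ge1$ \emph{admissible} if the weights $\omega_j=\rho\,\one\{\rho\ell_j\le b_j\}$ satisfy
\begin{equation}\label{eq:adm}
G_j:=\E_P[\omega_j\Phi_j\Phi_j^\top]\succeq\tfrac12I\qquad\text{for all }j.
\end{equation}
Such a sequence always exists, because $G_j$ increases to $I$ as $b_j\to\infty$.

Fix a dimension $d\ge1$. Let $m=\lfloor n/2\rfloor$, and let $I_0,I_1$ be disjoint sets of $m$ sample indices. For $k\ge0$ put
\[
d_k=\max\{j\le d:\ b_j\le2^{-k}m\},\qquad\max\emptyset=0 .
\]
Let $k_*$ be the first $k$ with $d_k=0$, and set $\fh_{k_*}=0$. For $k=k_*-1,\dots,0$, with $j=d_k$ and with sums over $i\in I_{k\bmod2}$, define
\begin{align*}
\Gh_k&=\frac1m\sum_i\omega_j(x_i)\Phi_j(x_i)\Phi_j(x_i)^\top,\\
\fh_k&=\fh_{k+1}+\Phi_j^\top\,\Gh_k^\dagger\,\frac1m\sum_i\omega_j(x_i)\Phi_j(x_i)\big(y_i-\fh_{k+1}(x_i)\big).
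\end{align*}
Here $\Gh_k^\dagger$ inverts the eigenvalues of $\Gh_k$ that are at least $1/4$, and vanishes on the other eigenspaces. Thus each step refits the residuals, and consecutive steps use different halves of the data.

\begin{theorem}\label{thm:multi}
For every $(K,P,Q)$, every admissible sequence and every $d\ge1$,
\[
\E\|\fh_0-\fs\|_Q^2\le C\Big\{R^2\mu_{d+1}+\frac{\sigma^2}{n}\E_Q\min\{\rho\ell_d,b_d\}+R^2\max_{j\le d}\mu_je^{-n/(768b_j)}\Big\}.
\]
\end{theorem}
\noindent See Section~\ref{sec:multi} for the proof.

\paragraph{Knowledge of the source is needed.}
Unlike unweighted KRR, this estimator uses $\rho$ even when $\rho$ is bounded. In the generality of Theorem~\ref{thm:main} this cannot be avoided. Let $Q$ be uniform on $D$ points, where $D$ is a power of two. Take the Walsh basis with $\phi_1\equiv1$, and let $\mu_1=1$ and $\mu_2=\dots=\mu_D=\epsilon$, for a dyadic $\epsilon<1/2$. For a set $U$ of $\epsilon D$ points, the source $P=\frac12Q(\cdot\mid U)+\frac12Q(\cdot\mid U^c)$ has $\rho\le2$. The functions $\one_U$ and $1-\one_U$ both have squared Hilbert norm at most $R^2=2$.

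Let $\sigma=0$ and draw $U$ uniformly. Under either function the labels are independent fair bits. Given the labels, the covariates are distinct with probability at least $1-n^2/(\epsilon D)$, and they then form a uniform tuple of distinct points. So the total variation distance between the two laws of the data tends to zero as $D\to\infty$. The two functions have $Q$-means $\epsilon$ and $1-\epsilon$. Hence an estimator that does not depend on $P$ has worst-case risk at least $(1/2-\epsilon)^2-o(1)$, while Theorem~\ref{thm:main} gives $C(\epsilon+e^{-cn})$.

\section{Further results for unbounded likelihood ratios}

In this section $\sup_xK(x,x)\le\kappa^2$, and nothing is assumed about the eigenfunctions.

\subsection{Reweighted KRR without logarithms}

The estimator of~\cite{MPW} requires $\rho$ but not the eigenfunctions. It is
\[
\fh^{\rm rw}_\lambda=\arg\min_{f\in\Hs}\Big\{\frac1n\sum_{i=1}^n\min\{\rho(x_i),\tau\}\,(f(x_i)-y_i)^2+\lambda\|f\|_\Hs^2\Big\},
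\]
with $\tau=\sqrt{nV^2}$. We tie the truncation level to $\lambda$ instead. With essential suprema taken under $Q$, define
\[
\Ninf(\lambda)=\esssup_x\ip{K_x}{(\Sigma_Q+\lambda)^{-1}K_x}_\Hs=\esssup_x\sum_j\frac{\mu_j\phi_j(x)^2}{\mu_j+\lambda}.
\]

\begin{theorem}\label{thm:krr}
Suppose that $\E_P\rho^2\le V^2$ and $n\lambda\ge2\kappa^2V^2\Ninf(\lambda)$. With $\tau=n\lambda/\kappa^2$,
\[
\E\|\fh^{\rm rw}_\lambda-\fs\|_Q^2\le10\lambda R^2+80\,\frac{\sigma^2V^2\Ninf(\lambda)}{n}.
\]
\end{theorem}
\noindent See Section~\ref{sec:krr} for the proof.

\medskip
Suppose that $\|\phi_j\|_\infty\le1$ and $\sigma\ge\kappa R$, as in Theorem~4 of~\cite{MPW}. Taking $\lambda=\delta^2/R^2$, we get expected risk at most $50\delta^2$ whenever
\[
\delta^4\ge\frac{2\sigma^2V^2}{n}\sum_j\min\{\delta^2,\mu_jR^2\}.
\]
This is the critical inequality of that theorem with the factor $\log^3n$ deleted. For a general bounded kernel, $\Ninf(\lambda)\le\kappa^2/\lambda$. The choice $\lambda=\kappa(\kappa+\sigma/R)V\sqrt{2/n}$ then gives risk at most $71\kappa R(\kappa R+\sigma)V/\sqrt n$. Slow rates of order $n^{-1/2}$ are familiar for importance weighting~\cite{CMM}, and Corollary~\ref{cor:poly} shows that here this rate is optimal.

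\subsection{A fixed kernel and target}

Theorem~\ref{thm:main} takes the worst case over eigenfunctions. We now fix $(K,Q)$ and let only the source vary. We assume that the covariate space has a point $\circ$ with $K(\circ,\circ)=0$ and $Q(\{\circ\})=0$. Such a point can always be adjoined, and one is also used in the lower bound of~\cite{MPW}.

For $\psi\in L^2(Q\otimes Q)$, write $\psi_x=\psi(x,\cdot)$ and $T_\psi f=\E_Q[f(X)\psi_X]$. With the convention $0\cdot\infty=0$, define
\begin{equation}\label{eq:Xi}
\Xi=\inf_\psi\Big\{\sup_{\|f\|_\Hs\le R}\|f-T_\psi f\|_Q^2+\frac{\sigma^2}{n}\Big(\E_Q\|\psi_X\|_Q^2+\xi\esssup_x\|\psi_x\|_Q^2\Big)\Big\}.
\end{equation}

\begin{theorem}\label{thm:fixed}
For every such $(K,Q)$, every $V\ge1$ and every $\sigma>0$,
\[
\frac{\Xi}{10}\ \le\sup_{P:\ \E_P\rho^2\le V^2}\M(K,P,Q)\ \le\ 2\Big(1+\frac{\kappa^2R^2}{\sigma^2}\Big)\Xi .
\]
\end{theorem}
\noindent See Appendix~\ref{app:fixed} for the proof.

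\medskip
For $\sigma\ge\kappa R$ the two bounds differ by a factor of at most $40$. The essential supremum in~\eqref{eq:Xi} is the squared norm of $T_\psi$ from $L^1(Q)$ to $L^2(Q)$. So the cost of a $\chi^2$-bounded shift depends on how well functions in $\Hs$ can be reconstructed by a map that is stable in $L^1(Q)$. This can hold with large eigenfunctions.

\begin{corollary}
In the setting of Theorem~\ref{thm:fixed}, let $\sigma\ge\kappa R$, and suppose that $\|h\|_Q\le C_0\E_Q|h|$ for all $h\in\Hs$. Then the worst-case risk is at most $C'\inf_d\{R^2\mu_{d+1}+\sigma^2V^2d/n\}$, where $C'$ depends only on $C_0$.
\end{corollary}
\begin{proof}
The set $E=\{\ell_d\le4C_0^2d\}$ has $Q(E^c)\le1/(4C_0^2)$. By Cauchy--Schwarz, $\|h\|_Q/C_0\le\|h\one_E\|_Q+\|h\|_Q/(2C_0)$. Hence $G=\E_Q[\one_E\Phi_d\Phi_d^\top]\succeq I/(4C_0^2)$. Take $\psi(x,z)=\one_E(x)\Phi_d(z)^\top G^{-1}\Phi_d(x)$. Then $T_\psi$ is the identity on $\mathcal V_d$, it has norm at most $2C_0$ on $L^2(Q)$, and $\|\psi_x\|_Q^2\le(4C_0^2)^3d$. Substitute these bounds in~\eqref{eq:Xi}.
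\end{proof}

\section{Proofs}

This section proves the upper bounds. We start with Theorem~\ref{thm:multi}, from which the upper bound in Theorem~\ref{thm:main} follows.

\subsection{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

Standard matrix concentration~\cite{Tropp} bounds the expected trace of a matrix exponential, which costs a factor of the dimension. We need only the norm of the expectation, and this has no such factor.

\begin{lemma}\label{lem:mgf}
Let $Z,Z_1,\dots,Z_m$ be i.i.d.\ symmetric random matrices with $\|Z\|\le1$. Then
\[
\Big\|\E\exp\Big(\sum_{i=1}^mZ_i\Big)\Big\|\le\exp\big(m\|\E Z\|+m\|\E Z^2\|\big).
\]
\end{lemma}
\noindent See Section~\ref{sec:mgf} for the proof. Taking the lemma as given, we proceed in four steps.

\paragraph{Step 1: The ill-conditioned directions.}
For $k<k_*$, let $\Pi_k$ be the orthogonal projector onto the eigenspaces of $\Gh_k$ with eigenvalue below $1/4$. We claim that
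\begin{equation}\label{eq:proj}
\E\Pi_k\preceq e^{-2^k/64}I .
\end{equation}
Write $j=d_k$, $b=b_j$ and $Y=\omega_j(X)\Phi_j(X)\Phi_j(X)^\top$ with $X\sim P$. Then $0\preceq Y\preceq bI$ and $\frac12I\preceq\E Y=G_j\preceq I$. The matrix $Z=(I-Y)/(8b)$ therefore satisfies
\[
\|Z\|\le1,\qquad\|\E Z\|\le\frac4{64b},\qquad\E Z^2=\frac{I-2G_j+\E Y^2}{64b^2}\preceq\frac{I}{64b}.
\]
The sum of its $m$ copies is $m(I-\Gh_k)/(8b)$, whose eigenvalues on the range of $\Pi_k$ exceed $6m/(64b)$. So $\Pi_k\preceq e^{-6m/(64b)}\exp(\sum_iZ_i)$, and Lemma~\ref{lem:mgf} gives $\E\Pi_k\preceq e^{-m/(64b)}I$. Since $m/b\ge2^k$, the claim follows.

\paragraph{Step 2: The error recursion.}
We identify each function in $\mathcal V_j$ with its coefficient vector; this is an isometry for $\|\cdot\|_Q$. Let $p_k$ be the $L^2(Q)$ projection of $\fs$ onto $\mathcal V_{d_k}$, with $p_{k_*}=0$, and let $t_k=\fs-p_k$. For $k<k_*$ and $j=d_k$, put
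\[
\eta_k=\Gh_k^\dagger\,\frac1m\sum_{i\in I_{k\bmod2}}\omega_j(x_i)\Phi_j(x_i)\big(t_k(x_i)+w_i\big),
\]
and set $\eta_{k_*}=0$. Because $p_k-\fh_{k+1}\in\mathcal V_{d_k}$ and $\Gh_k^\dagger\Gh_k=I-\Pi_k$, the update reads
\[
\fh_k=\fh_{k+1}+(I-\Pi_k)(p_k-\fh_{k+1})+\eta_k .
\]
Define $g_k=p_k-\fh_k+\eta_k$ and $u_k=p_k-p_{k+1}-\eta_{k+1}$. Then $g_{k_*}=0$ and $g_k=\Pi_k(g_{k+1}+u_k)$, so $\|g_k\|_Q\le\|g_{k+1}\|_Q+\|\Pi_ku_k\|_Q$. Since $\fs-\fh_0=t_0-\eta_0+g_0$, we obtain
\begin{equation}\label{eq:rec}
\|\fs-\fh_0\|_Q\le\|t_0\|_Q+\|\eta_0\|_Q+\sum_{k<k_*}\|\Pi_ku_k\|_Q .
\end{equation}
The vector $u_k$ depends only on the half $I_{(k+1)\bmod2}$, and $\Pi_k$ depends only on the other half. They are independent, so~\eqref{eq:proj} gives
\begin{equation}\label{eq:contract}
\E\|\Pi_ku_k\|_Q^2\le e^{-2^k/64}\,\E\|u_k\|_Q^2 .
\end{equation}

\paragraph{Step 3: The error created at one level.}
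Let $s_d=\E_Q\min\{\rho\ell_d,b_d\}$, and let $\zeta=\omega_j\Phi_j(t_k+w)$ be one summand in $\eta_k$. Bessel's inequality, applied to $t_k\one\{\rho\ell_j\le b_j\}$, gives $\|\E\zeta\|_2\le\|t_k\|_Q$. Also,
\[
\E\|\zeta\|_2^2\le\E_Q\big[\rho\ell_j\one\{\rho\ell_j\le b_j\}(t_k^2+\sigma^2)\big]\le b_j\|t_k\|_Q^2+\sigma^2s_d .
\]
Since $\|\Gh_k^\dagger\|\le4$ and $b_j\le m$, it follows that
\begin{equation}\label{eq:eta}
\E\|\eta_k\|_Q^2\le16\big(2\|t_k\|_Q^2+\sigma^2s_d/m\big).
\end{equation}

\paragraph{Step 4: Summing over levels.}
Let
\[
A=R^2\mu_{d+1}+\frac{\sigma^2s_d}{m}+R^2\max_{j\le d}\mu_je^{-m/(256b_j)} .
\]
We claim that $\|t_k\|_Q^2\le Ae^{2^k/256}$ for $0\le k\le k_*$. This is clear if $d_k=d$. Otherwise $j=d_k+1\le d$ satisfies $m/b_j<2^k$, and $\|t_k\|_Q^2\le R^2\mu_j\le Ae^{m/(256b_j)}$.

By~\eqref{eq:eta}, $\E\|\eta_k\|_Q^2\le48Ae^{2^k/256}$. As $\|p_k-p_{k+1}\|_Q\le\|t_{k+1}\|_Q$, Minkowski's inequality yields $\E\|u_k\|_Q^2\le64Ae^{2^k/128}$. Combining this with~\eqref{eq:rec} and~\eqref{eq:contract},
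\[
\big(\E\|\fs-\fh_0\|_Q^2\big)^{1/2}\le8\sqrt A\Big(e^{1/512}+\sum_{k\ge0}e^{-2^k/256}\Big)\le C\sqrt A .
\]
The theorem follows since $m\ge n/3$. \qed

\subsubsection{Proof of Lemma~\ref{lem:mgf}}\label{sec:mgf}

Put $a_1=\|\E Z\|$, and $a_s=v:=\|\E Z^2\|$ for $s\ge2$. Let $\nu$ be a partition of $\{1,\dots,r\}$, and write $\nu(s)$ for the block containing $s$. Attach an independent copy $Z_\beta$ of $Z$ to each block $\beta$. We first show that
\begin{equation}\label{eq:word}
\big\|\E[Z_{\nu(1)}\cdots Z_{\nu(r)}]\big\|\le\prod_{\beta\in\nu}a_{|\beta|}.
\end{equation}
Fix a unit vector $u$. Let $\mathcal F_s$ be generated by $Z_{\nu(1)},\dots,Z_{\nu(s)}$, and set
\[
h_s=\E[Z_{\nu(s+1)}\cdots Z_{\nu(r)}u\mid\mathcal F_s],\qquad\gamma_s=(\E\|h_s\|_2^2)^{1/2}.
\]
Then $h_r=u$, the vector $h_0$ is the expected product applied to $u$, and $h_{s-1}=\E[Z_{\nu(s)}h_s\mid\mathcal F_{s-1}]$. Moreover, $h_s$ depends only on the matrices whose blocks meet both $\{1,\dots,s\}$ and $\{s+1,\dots,r\}$. With $\beta=\nu(s)$, there are four cases.
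\begin{itemize}
\item If $\beta=\{s\}$, then $h_{s-1}=(\E Z)h_s$, so $\gamma_{s-1}\le a_1\gamma_s$.
\item If $s$ is the last element of a larger block, then $Z_\beta$ is independent of $h_s$. So $\gamma_{s-1}^2\le\E\|Z_\beta h_s\|_2^2\le v\gamma_s^2$.
\item If $s$ is the first element of a larger block, then $Z_\beta$ is independent of $h_{s-1}$. So $\gamma_{s-1}^2=\E\ip{Z_\beta h_{s-1}}{h_s}\le\sqrt v\,\gamma_{s-1}\gamma_s$.
\item Otherwise, $\|Z_\beta\|\le1$ gives $\gamma_{s-1}\le\gamma_s$.
\end{itemize}
Multiplying these bounds over $s$ proves~\eqref{eq:word}.

Now expand $(\sum_iZ_i)^r$, and group the index sequences by their pattern of equalities. A partition $\nu$ arises from at most $m^{|\nu|}$ sequences. The exponential formula for set partitions then gives
\[
\Big\|\E\exp\Big(\sum_iZ_i\Big)\Big\|\le\sum_{r\ge0}\frac1{r!}\sum_\nu\prod_{\beta\in\nu}(ma_{|\beta|})=\exp\Big(m\sum_{s\ge1}\frac{a_s}{s!}\Big)\le e^{m(a_1+v)} .
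\]
This proves the lemma. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

For the $B$-bounded family, $b_j=BL_j=\Lambda_j$ truncates nothing and is therefore admissible. Also $\E_Q[\rho\ell_d]\le Bd=S_d$.

For the $\chi^2$-bounded family, take $b_j=2\Lambda_j=(2+2\xi L_j)L_j$. By~\eqref{eq:excess} and Markov's inequality,
\[
\|I-G_j\|\le L_j\,Q(\rho>2+2\xi L_j)\le\tfrac12 .
\]
So this sequence is admissible. Using~\eqref{eq:excess} again, $\E_Q[\rho\ell_d]\le2d+\xi L_d\le2S_d$.

In both cases Theorem~\ref{thm:multi} gives
\[
\M(K,P,Q)\le C\Big\{R^2\mu_{d+1}+\frac{\sigma^2S_d}{n}+R^2\sup_j\mu_je^{-cn/\Lambda_j}\Big\}
\]
for every $d\ge1$. The zero estimator gives the same bound for $d=0$, with $S_0=0$. If $\sigma=0$, let $d$ increase to the rank, finite or not. Otherwise, let $d\ge1$ be the largest index with $\sigma^2S_d/n\le R^2\mu_d$, and take $d=0$ if there is none. Then both $\sigma^2S_d/n$ and $R^2\mu_{d+1}$ are at most $\sup_j\min\{R^2\mu_j,\sigma^2S_j/n\}$. \qed

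\subsection{Proof of Theorem~\ref{thm:krr}}\label{sec:krr}

Inner products in this proof are those of $\Hs$. Add an independent observation with index $n+1$. With $\omega=\min\{\rho,\tau\}$, put
\[
z_i=\sqrt{\omega(x_i)}\,K_{x_i},\qquad v_i=\sqrt{\omega(x_i)}\,w_i,\qquad\Sigma=\E[z_1\otimes z_1].
\]
Then $\|z_i\|_\Hs^2\le\tau\kappa^2=n\lambda$. Define
\[
A_N=n\lambda I+\sum_{i\le N}z_i\otimes z_i,\qquad h_N=A_N^{-1}\Big(-n\lambda\fs+\sum_{i\le N}v_iz_i\Big).
\]
The optimality condition gives $h_n=\fh^{\rm rw}_\lambda-\fs$.

\paragraph{Truncation.}
We have $\Sigma_Q-\Sigma\preceq\E_Q[\one\{\rho>\tau\}K_X\otimes K_X]\preceq(V^2/\tau)\,\Ninf(\lambda)(\Sigma_Q+\lambda)$. The hypothesis on $\lambda$ therefore implies
\begin{equation}\label{eq:trunc}
\Sigma_Q+\lambda\preceq2(\Sigma+\lambda).
\end{equation}

\paragraph{In-sample error.}
For a deterministic $A\succeq n\lambda I$ we have $\ip{z_1}{A^{-1}z_1}\le1$. The Sherman--Morrison formula then gives
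\[
\E(A+z_1\otimes z_1)^{-1}\preceq A^{-1}-\tfrac12A^{-1}\Sigma A^{-1}\preceq(A+\Sigma/2)^{-1}.
\]
Apply this to one observation at a time, and then use~\eqref{eq:trunc}. For $N\in\{n,n+1\}$,
\[
\E A_{N-1}^{-1}\preceq\big(n\lambda+\tfrac{N-1}2\Sigma\big)^{-1}\preceq\tfrac8n(\Sigma_Q+\lambda)^{-1}.
\]
The noise variables are conditionally centered and independent, and $A_N\succeq A_{N-1}$. Hence
\begin{equation}\label{eq:in}
\E\ip{h_N}{A_Nh_N}\le n\lambda R^2+N\sigma^2\E\big[\omega(x_N)\ip{z_N}{A_{N-1}^{-1}z_N}\big]\le N\varepsilon,
\end{equation}
where $\varepsilon=\lambda R^2+8\sigma^2V^2\Ninf(\lambda)/n$. In particular, $\lambda\E\|h_n\|_\Hs^2\le\varepsilon$.

\paragraph{Out-of-sample error.}
Write $z=z_{n+1}$ and $\theta=\ip z{A_{n+1}^{-1}z}$, so that $0\le\theta\le1/2$. From $A_{n+1}h_{n+1}=A_nh_n+v_{n+1}z$ we get
\[
\ip z{h_{n+1}}=(1-\theta)\ip z{h_n}+\theta v_{n+1}.
\]
Given all covariates and the first $n$ responses, $v_{n+1}$ is centered. So $\E\ip z{h_n}^2\le4\E\ip z{h_{n+1}}^2$. Exchangeability and~\eqref{eq:in} now give
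\[
\E\ip{h_n}{\Sigma h_n}\le\frac4{n+1}\E\sum_{i\le n+1}\ip{z_i}{h_{n+1}}^2\le4\varepsilon .
\]
By~\eqref{eq:trunc}, $\E\|h_n\|_Q^2\le2(4\varepsilon+\varepsilon)=10\varepsilon$. \qed

\section{Discussion}

Theorem~\ref{thm:main} determines the worst-case risk of both families of~\cite{MPW}, with no logarithmic gap and no condition on the spectrum or the noise. The families differ because a second moment bound allows the source to remove almost all of its mass from one small region of the target. How small a region the function class can resolve is measured by $L_d$.

Some questions remain. The constants in the exponents of our upper and lower bounds differ. This has no effect on Corollary~\ref{cor:poly}, but when the exponential term dominates, as in noiseless problems of finite rank, we determine the sample complexity rather than the risk up to a constant. Our bounds hold in expectation, and we have not identified the optimal dependence on a confidence level. Finally, Theorem~\ref{thm:fixed} is sharp only when $\sigma$ is at least of order $\kappa R$. The functional $\Xi$ cannot describe all noise levels: for the finite-rank kernels of Appendix~\ref{app:lower} it tends to zero with $\sigma$, while the risk does not.

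\appendix

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app:lower}

We use a standard Bayesian bound; compare Theorem~2 of~\cite{PWX}.

\begin{lemma}\label{lem:vt}
Let $K$ be bounded and $\sigma>0$. Let $f_1,\dots,f_k$ be orthogonal in $\Hs$ with $\sum_i\|f_i\|_\Hs^2\le R^2$, and let $\Gamma_P,\Gamma_Q$ be their Gram matrices in $L^2(P)$ and $L^2(Q)$. Then
\[
\M(K,P,Q)\ge\tfrac1{10}\tr\big(\Gamma_Q(I+n\Gamma_P/\sigma^2)^{-1}\big).
\]
\end{lemma}
\begin{proof}
Let $\fs=\sum_i\theta_if_i$, where the $\theta_i$ are independent with density $\cos^2(\pi\theta/2)$ on $[-1,1]$. Then $\|\fs\|_\Hs\le R$. By projecting in $L^2(Q)$, we may assume that $\fh=\sum_i\widehat\theta_if_i$ with $\widehat\theta\in[-1,1]^k$. The prior has Fisher information $\pi^2I$, and the sample has Fisher information $n\Gamma_P/\sigma^2$. The van Trees inequality~\cite{GL} states that $\E(\widehat\theta-\theta)(\widehat\theta-\theta)^\top$ dominates the inverse of the sum of these two matrices. Take the trace against $\Gamma_Q$ and use $\pi^2\le10$.
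\end{proof}

Fix $d$ with $\mu_d>0$. It suffices to bound the worst-case risk below by a constant multiple of the $d$th term of each supremum in $\Delta(18n)$.

\paragraph{Step 1: Constructing the kernel.}
For an integer $N\ge1$, the covariate space consists of a point $\circ$ and the pairs $(a,\varepsilon)\in\{1,\dots,N\}\times\{\pm1\}^{\mathbb N}$. Let $Q$ be the uniform product measure on the pairs. We set $K(x,x')=\sum_j\mu_j\phi_j(x)\phi_j(x')$, where $\phi_j(\circ)=0$ and $(\phi_j)$ is one of two orthonormal systems.
\begin{itemize}
\item \emph{Flat system}, for a power of two $N\le d$. The functions $\phi_1,\dots,\phi_N$ are the Walsh functions of $a$, and $\phi_j=\varepsilon_j$ for $j>N$. All satisfy $|\phi_j|\le1$.
\item \emph{Spiked system}, for any $N$. Here $\phi_{d-1+i}=\sqrt N\,\one\{a=i\}$ for $1\le i\le N$, and $\phi_j=\varepsilon_j$ for all other $j$. Then $\ell_j\le j$ for $j<d$, and $\ell_j\le\max\{j,d-1+N\}$ for $j\ge d$.
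\end{itemize}
In both systems, the set $U=\{a=1\}$ has $Q(U)=1/N$ and $\one_U\in\mathcal V_d$.

For class (ii), use the flat system with $N=N_1$, the largest power of two not exceeding $d$. For class (i), this system is allowed, and so is the spiked system with $N=N_2:=\lfloor L_d\rfloor-d+1$. Use the one with the larger $N$. Since $2N_1+N_2>L_d$, we have $N>L_d/3$. Also $N\ge2$, because $N_1\ge2$ if $d\ge2$ and $N_2\ge2$ if $d=1$. For class (iii), use the spiked system with $N=\lfloor\kappa^2/(2\mu_d)\rfloor+1\ge2$. It belongs to the class, because $K(x,x)\le(N-1)\mu_d+\sum_j\mu_j\le\kappa^2$.

In all cases $(K,Q)\in\mathcal K$ and $N\ge L_d/3$. Moreover $N\ge2$, except possibly in class (ii).

\paragraph{Step 2: Thinning the whole target.}
Let $\sigma>0$ and $P=B^{-1}Q+(1-B^{-1})\delta_\circ$. Apply Lemma~\ref{lem:vt} to $f_j=(R^2\mu_d/d)^{1/2}\phi_j$ for $j\le d$. Here $\Gamma_Q=B\Gamma_P=(R^2\mu_d/d)I$, so
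\begin{equation}\label{eq:lb1}
\M(K,P,Q)\ge\tfrac1{20}\min\{R^2\mu_d,\ \sigma^2Bd/n\}.
\end{equation}
With $B=1$, this source also belongs to the $\chi^2$-bounded family.

\paragraph{Step 3: Thinning one small set.}
For $r\ge1$, let $P$ equal $Q/r$ on $U$ and $Q$ on the other pairs, and put the remaining mass at $\circ$. Then $\rho\le r$ and $\E_Q\rho=1+(r-1)/N$. We take $r=B$ for the first family and $r=1+\xi N$ for the second. In both cases $Nr\ge\max\{2,\Lambda_d/9\}$.

The function $f=R\sqrt{\mu_dN}\,\one_U$ has $\|f\|_\Hs\le R$, $\|f\|_Q^2=R^2\mu_d$ and $\|f\|_P^2=R^2\mu_d/r$. For $\sigma>0$, Lemma~\ref{lem:vt} with $k=1$ gives
\begin{equation}\label{eq:lb2}
\M(K,P,Q)\ge\tfrac1{20}\min\{R^2\mu_d,\ \sigma^2r/n\}.
\end{equation}
Now let $\sigma\ge0$ be arbitrary. On the event that no covariate falls in $U$, the data have the same law under $f$ and $-f$. Any estimate satisfies $\frac12\|\fh-f\|_Q^2+\frac12\|\fh+f\|_Q^2\ge\|f\|_Q^2$. Hence
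\begin{equation}\label{eq:lb3}
\M(K,P,Q)\ge R^2\mu_d\Big(1-\frac1{Nr}\Big)^n\ge R^2\mu_de^{-2n/(Nr)}.
\end{equation}

The right side of~\eqref{eq:lb3} is at least $R^2\mu_de^{-18n/\Lambda_d}$, which gives the second term of $\Delta(18n)$. The first term vanishes if $\sigma=0$. If $\sigma>0$, it follows from~\eqref{eq:lb1} for the $B$-bounded family. For the $\chi^2$-bounded family, it follows from~\eqref{eq:lb1} with $B=1$ together with~\eqref{eq:lb2}, since $r\ge\xi L_d/3$. \qed

\section{Proof of Corollary~\ref{cor:moments}}\label{app:moments}

Put $\gamma=p-1$, so that the condition reads $\E_Q\rho^\gamma\le W^\gamma$. With $\tau_j=W(2j)^{1/\gamma}$, Markov's inequality gives $Q(\rho>\tau_j)\le1/(2j)$. So $b_j=j\tau_j$ is admissible. Furthermore, $\E_Q\min\{\rho\ell_d,b_d\}\le d\,\E_Q\min\{\rho,\tau_d\}$. This is at most $dW$ if $\gamma\ge1$, and at most $dW^\gamma\tau_d^{1-\gamma}\le W(2d)^{1/\gamma}$ if $\gamma<1$. The upper bound now follows as in Section~\ref{sec:upper}.

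For the lower bound, the family contains the $W$-bounded family, so~\eqref{eq:lb1} holds with $B=W$. In Step~3 of Appendix~\ref{app:lower}, we may take $r^\gamma=1+N(W^\gamma-1)$ with $N>d/2$. Then $r\ge2$ and $r\ge c_pWd^{1/\gamma}$ for some $c_p>0$. The bounds~\eqref{eq:lb2} and~\eqref{eq:lb3} supply the remaining terms. \qed

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

\paragraph{Upper bound.}
The estimator $\fh=\frac1n\sum_i\rho(x_i)y_i\psi_{x_i}$ has mean $T_\psi\fs$. Since $|\fs|\le\kappa R$, its variance in $L^2(Q)$ is at most $(\sigma^2+\kappa^2R^2)\,\E_Q[\rho\|\psi_X\|_Q^2]/n$. By~\eqref{eq:excess},
\[
\E_Q[\rho\|\psi_X\|_Q^2]\le2\E_Q\|\psi_X\|_Q^2+\xi\esssup_x\|\psi_x\|_Q^2 .
\]
Adding the squared bias and taking the infimum over $\psi$ gives the bound.

\paragraph{Lower bound.}
Let $\mathcal A$ be the convex set of pairs $(\Omega,\varrho)$, where $\Omega$ is a positive semidefinite finite-rank operator on $\Hs$ with trace at most $R^2$, and $\varrho=1+\xi h$ for a bounded probability density $h$ with respect to $Q$. Write $\Omega=\sum_{i\le k}f_i\otimes f_i$ with orthogonal $f_i$, and define
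\[
J(\psi;\Omega,\varrho)=\sum_{i\le k}\|f_i-T_\psi f_i\|_Q^2+\frac{\sigma^2}n\E_Q\big[\varrho(X)\|\psi_X\|_Q^2\big].
\]
The first term is the trace of $\Omega$ against an operator that depends only on $\psi$. So $J$ is affine in $(\Omega,\varrho)$, and its supremum over $\mathcal A$ is the expression in braces in~\eqref{eq:Xi}. As a function of $\psi\in L^2(Q\otimes Q)$, it is convex and continuous, and hence weakly lower semicontinuous.

We have $J(0;\Omega,\varrho)\le R^2\mu_1$ and $J\ge\sigma^2\|\psi\|_{L^2(Q\otimes Q)}^2/n$. So every infimum over $\psi$ may be restricted to one fixed closed ball, which is weakly compact. Fan's minimax theorem~\cite{Fan} permits exchanging infimum and supremum for a convex-concave function that is lower semicontinuous in its convex variable, when that variable ranges over a compact convex set. Therefore
\[
\Xi=\sup_{(\Omega,\varrho)\in\mathcal A}\ \inf_\psi J(\psi;\Omega,\varrho).
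\]

Fix $(\Omega,\varrho)\in\mathcal A$, and let $P=\varrho^{-1}Q+(1-\E_Q\varrho^{-1})\delta_\circ$. Its likelihood ratio equals $\varrho$ almost everywhere under $Q$, so $\E_P\rho^2=V^2$. With the Gram matrices of Lemma~\ref{lem:vt}, put $F=(f_1,\dots,f_k)^\top$, $M=n\Gamma_P/\sigma^2$ and $H=(I+M)^{-1}$. Choose
\[
\psi(x,z)=\frac{n}{\sigma^2\varrho(x)}F(z)^\top HF(x).
\]
If $e_i$ is the $i$th coordinate vector, then $T_\psi f_i=F^\top HMe_i$, and so $f_i-T_\psi f_i=F^\top He_i$. It follows that
\[
J(\psi;\Omega,\varrho)=\tr(\Gamma_QH^2)+\tr(\Gamma_QHMH)=\tr(\Gamma_QH)\le10\,\M(K,P,Q),
\]
where the last step is Lemma~\ref{lem:vt}. Taking the supremum over $\mathcal A$ completes the proof. \qed

\end{document}
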